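\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\NJ}{\mathrm{NJ}}

\title{\Large\bf A short derivation of the average curvatures\\
of random real algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"urgisser computed the expected curvature polynomial of the real projective
variety cut out by independent, orthogonally invariant Gaussian polynomials.
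We give a short direct proof of his formula, for all codimensions and all
parameters. Unit normal vectors are parametrized by linear combinations of the
equations, after which the expected Weyl integral splits into elementary
Gaussian moments. The argument needs neither a kinematic formula nor the
Gauss--Bonnet theorem, and it does not determine the distribution of the Hessian.
\end{abstract}

\section{Introduction}

\subsection{Counting real zeros}

A polynomial of degree $d$ with independent standard normal coefficients has on
average about $\frac2\pi\ln d$ real zeros, by a theorem of Kac~\cite{kac}.
Exact formulas appear when the distribution is invariant under the orthogonal
group. The basic example, due to Kostlan~\cite{kostlan}, is the form
$\sum_{|\alpha|=d} f_\alpha X^\alpha$ in $X_0,\ldots,X_n$ with independent
coefficients $f_\alpha\sim N(0,d!/\alpha!)$. Shub and Smale~\cite{shubsmale}
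proved that $n$ independent such forms of degrees $d_1,\ldots,d_n$ have on average
$\sqrt{d_1\cdots d_n}$ common zeros in real projective space $\proj^n$.
Aza\"{\i}s and Wschebor~\cite{aw} later obtained this from the Rice formula.

\subsection{Zero sets of positive dimension}

With fewer than $n$ equations, counting is replaced by measuring.
Kostlan~\cite{kostlan} gave the expected volume for equations of equal degree,
and Podkorytov~\cite{podkorytov} found the expected Euler characteristic of an
invariant Gaussian hypersurface. Both results are contained in a theorem of
B\"urgisser~\cite{buergisser,buergisser2}, which gives the expectation of every
coefficient in Weyl's tube formula. The purpose of this paper is to prove that
theorem by a short computation.

\subsection{Main result}

Let $M\subset S^n$ be a compact smooth submanifold of dimension $m$ and
codimension $s\ge1$. According to Weyl~\cite{weyl}, the points at distance at most
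$\alpha$ from $M$ fill, for small $\alpha$, a set of volume
\begin{equation}\label{eq:tube}
 \sum_{0\le e\le m,\ e\text{ even}} K_{s+e}(M)
 \int_0^\alpha(\sin\rho)^{s+e-1}(\cos\rho)^{m-e}\,d\rho .
\end{equation}
Write $\Oh_k$ for the volume of $S^k$, with $\Oh_0=2$. In the normalization of
Nijenhuis~\cite{nijenhuis}, the \emph{curvature polynomial} of $M$ is
\[
 \mu(M;T):=\sum_{0\le e\le m,\ e\text{ even}}\mu_e(M)\,T^e,\qquad
 \mu_e(M):=\frac{K_{s+e}(M)}{\Oh_{m-e}\,\Oh_{s+e-1}} .
\]
A submanifold of $\proj^n$ is given the curvature polynomial of its preimage in
$S^n$, and the empty set is given the polynomial $0$.

Let $H_{d,n}$ be the space of real forms of degree $d$ in $X_0,\ldots,X_n$. We regard
forms as functions on $S^n$, and $D$ and $D^2$ denote the derivative and the Riemannian
Hessian on $S^n$. A random $f\in H_{d,n}$ is \emph{invariant} if $f\circ g$ is
distributed like $f$ for every $g\in O(n+1)$. The \emph{parameter} of an invariant
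centered Gaussian $f$, assumed not to be almost surely zero, is
\[
 \delta(f):=\frac{\E\,\|Df(x)\|^2}{n\,\E f(x)^2},
\]
which does not depend on $x\in S^n$. Kostlan's example has parameter $d$.

\begin{theorem}[B\"urgisser]\label{th:main}
Let $1\le s\le n$, and let $f_\sigma\in H_{d_\sigma,n}$, $1\le\sigma\le s$, be
independent invariant centered Gaussian polynomials with parameters $\delta_\sigma$.
Their common zero set $\mZ(f)$ in $\proj^n$ satisfies
\[
 \E\,\mu(\mZ(f);T)\ \equiv\
 \prod_{\sigma=1}^s\frac{\delta_\sigma^{1/2}}{(1-(1-\delta_\sigma)T^2)^{1/2}}
 \mod T^{n-s+1}.
\]
Thus $\E\,\mu_e(\mZ(f))$ is a function of $e$ and $\delta_1,\ldots,\delta_s$ alone.
If $\delta_1=\cdots=\delta_s=\delta$, then
\[
 \E\,\mu(\mZ(f);T)=\delta^{s/2}\sum_{j=0}^{\lfloor (n-s)/2\rfloor}
 \frac{s(s+2)\cdots(s+2j-2)}{2^j\,j!}\,(1-\delta)^j\,T^{2j}.
\]
\end{theorem}

Setting $T=0$ gives the expected volume divided by the volume of $\proj^{n-s}$. For even
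$n-s$, the value of the polynomial $\E\,\mu(\mZ(f);T)$ at $T=1$ is the expected Euler
characteristic, by the Gauss--Bonnet theorem; see \cite[\S2]{buergisser}.

\subsection{Methods of proof}

There are two proofs in \cite{buergisser}. The first applies the Rice formula to
Weyl's integral. To evaluate the result, it classifies the invariant Gaussian
symmetric matrices, expands the covariance function of an invariant polynomial, and
finds the joint distribution of a Gram determinant and a vector formed with the
Moore--Penrose inverse. The second is a reduction to Podkorytov's theorem by means of
the kinematic formula for spheres and the Gauss--Bonnet theorem.

Two later developments are close to the theorem. The Gaussian kinematic formula of
Taylor and Adler~\cite{ta09,at} gives the expected Lipschitz--Killing curvatures for
identically distributed equations in much greater generality. Its proof in \cite{ta09}
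takes a limit of spherical kinematic formulas, a scheme that Fu~\cite{fu} carries out for
a special case with the tools of algebraic integral geometry.
Letendre~\cite{letendre} combines the Rice formula with the Chern--Gauss--Bonnet integral.
Among other results, he recovers the expected volume and Euler characteristic for
Kostlan polynomials of equal degree.

We keep the starting point of B\"urgisser's first proof, Weyl's integral and the Rice
formula, and evaluate the expectation differently. The main change is the choice of
coordinates on the normal sphere. In place of an orthonormal normal frame we use the
normalized gradients of the functions $\sum_\sigma\theta_\sigma f_\sigma$,
$\theta\in S^{s-1}$. The coefficients $\theta_\sigma$ are not random, and no matrix has to
be inverted. The gradients then contribute a factor that is independent of $\theta$, and
the Hessians contribute a power of $\sum_\sigma(1-\delta_\sigma)\theta_\sigma^2$.

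The second change is that we compute only the expected $2\times2$ minors of the Hessians.
The Gauss equation gives them at once, and explains $1-\delta$ as the difference between
the curvatures of two spheres. The ideas behind this step are known. Edelman and
Kostlan~\cite{ek} study a Gaussian function through the associated map into a sphere, and
Feng and Adler~\cite{fengadler} use this map for random spherical harmonics. That expected
minors of the Hessian are governed by the curvature of the induced metric is central to
the work of Taylor and Adler~\cite{ta03}, \cite[Ch.~12]{at}. Its geometric prototype is
Weyl's proof that the tube coefficients are intrinsic. Lemmas~\ref{le:wick}
and~\ref{le:jet} are the special cases that we need, and we prove them in full.

The paper is organized as follows. In \S\ref{se:geometry} we write Weyl's integral in the
new coordinates and recall the Gauss equation. The two lemmas just mentioned are in
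\S\ref{se:matrices} and \S\ref{se:polynomials}, and Theorem~\ref{th:main} is proved in
\S\ref{se:varieties}. The appendix contains a proof of the standard Rice formula.

\section{Background from differential geometry}\label{se:geometry}

\subsection{Weyl's integral for a zero set}

For a symmetric bilinear form $L$ on a Euclidean space, let $\tr_e L$ be the sum of its
principal $e\times e$ minors in an orthonormal basis, with $\tr_0L=1$. Let $S_x$ be the
sphere of unit normals to $M\subset S^n$ at $x$. The second fundamental form in a normal
direction $\nu$ is $L_\nu(u,v)=-\langle\nabla_u\tilde\nu,v\rangle$, where $u,v\in T_xM$ and
$\tilde\nu$ is any normal field extending $\nu$. It is linear in $\nu$.

The tube around $M$ is parametrized by $(x,\nu,\rho)\mapsto x\cos\rho+\nu\sin\rho$,
$\nu\in S_x$, with Jacobian $(\sin\rho)^{s-1}\det(\cos\rho\cdot I-\sin\rho\cdot L_\nu)$,
see~\cite{weyl}. When the determinant is expanded, the terms that are odd in $\nu$
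integrate to zero. This yields \eqref{eq:tube}, with
\begin{equation}\label{eq:weyl}
 K_{s+e}(M)=\int_M\int_{S_x}\tr_e L_\nu\;d\nu\,dx\qquad(e\text{ even}).
\end{equation}
Integrals over manifolds of dimension zero are understood as sums.

\begin{lemma}\label{le:normal}
Let $0$ be a regular value of a smooth map $f\colon S^n\to\R^s$ and let $Z=f^{-1}(0)$.
Write $A=Df(x)$ and $f_\theta=\sum_\sigma\theta_\sigma f_\sigma$. For even $e\le n-s$,
\[
 K_{s+e}(Z)=\int_Z\int_{S^{s-1}}\frac{\sqrt{\det AA^T}}{\|A^T\theta\|^{s+e}}\;
 \tr_e\bigl(D^2f_\theta(x)|_{\ker A}\bigr)\,d\theta\,dx .
\]
\end{lemma}

\begin{proof}
We substitute $\nu=A^T\theta/\|A^T\theta\|$ in \eqref{eq:weyl}. The gradient $A^T\theta$ of
$f_\theta$ is a normal field along $Z$, and $T_xZ=\ker A$. Hence
$L_\nu=-\|A^T\theta\|^{-1}D^2f_\theta(x)|_{\ker A}$.

The isomorphism $A^T$ from $\R^s$ to the normal space multiplies volumes by
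$\sqrt{\det AA^T}$. It maps the cone of length $1$ over $d\theta$, of volume $d\theta/s$,
onto the cone of length $\|A^T\theta\|$ over $d\nu$, of volume $\|A^T\theta\|^s\,d\nu/s$.
Hence $d\nu=\sqrt{\det AA^T}\,\|A^T\theta\|^{-s}\,d\theta$.
\end{proof}

\subsection{The Gauss equation}\label{se:gauss}

Let $\Phi\colon S^n\to\R^N$ be an isometric immersion whose image lies in the sphere of
radius $\delta^{-1/2}$ about the origin. That sphere has curvature $\delta$. We use two
textbook facts \cite[Ch.~6]{docarmo}. First, the values of $D^2\Phi(x)$ are orthogonal to
the image of $D\Phi(x)$, and their projection $B$ to $\Phi(x)^\perp$ is the second
fundamental form of $\Phi$ in that sphere. Second, $B$ satisfies the Gauss equation: in
every orthonormal basis of $T_xS^n$,
\begin{equation}\label{eq:gauss}
 \langle B_{ac},B_{bd}\rangle-\langle B_{ad},B_{bc}\rangle
 =(1-\delta)\,(I_{ac}I_{bd}-I_{ad}I_{bc}),
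\end{equation}
where $I$ is the identity matrix.

\section{Gaussian symmetric matrices}\label{se:matrices}

\begin{definition}
A centered Gaussian symmetric bilinear form $H$ on a Euclidean space \emph{has curvature}
$\kappa\in\R$ if, in every orthonormal basis,
\begin{equation}\label{eq:curv}
 \E\,(H_{ac}H_{bd}-H_{ad}H_{bc})=\kappa\,(I_{ac}I_{bd}-I_{ad}I_{bc}).
\end{equation}
\end{definition}

Restriction to a fixed subspace preserves this property. If independent forms $H_\sigma$
have curvatures $\kappa_\sigma$, then $\sum_\sigma\theta_\sigma H_\sigma$ has curvature
$\sum_\sigma\kappa_\sigma\theta_\sigma^2$, because the mixed terms have mean zero.

\begin{lemma}\label{le:wick}
If $H$ has curvature $\kappa$ on a space of dimension $m$, and $e=2j\le m$, then
\[
 \E\tr_eH=\frac{m!}{(m-e)!}\cdot\frac{\kappa^j}{2^j\,j!}.
\]
\end{lemma}

\begin{proof}
There are $\binom me$ principal minors, so it suffices to treat $m=e$. By Wick's formula
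for the moments of a centered Gaussian vector,
\[
 \E\det H=\sum_P\sum_{\pi}\sgn\pi\prod_{\{a,b\}\in P}\E\,(H_{a,\pi a}H_{b,\pi b}),
\]
where $P$ runs over the $e!/(2^jj!)$ partitions of $\{1,\ldots,e\}$ into pairs and $\pi$
over all permutations. Fix $P$, and let $G$ be the group generated by the transpositions
$(a\,b)$, $\{a,b\}\in P$. The coset $\pi G$ contributes
\[
 \sgn\pi\prod_{\{a,b\}\in P}\E\,(H_{a,\pi a}H_{b,\pi b}-H_{a,\pi b}H_{b,\pi a}).
\]
By \eqref{eq:curv} this vanishes unless $\pi$ maps every pair to itself, that is,
unless $\pi G=G$. The coset $G$ contributes $\kappa^j$.
\end{proof}

\section{Invariant random polynomials}\label{se:polynomials}

\begin{lemma}\label{le:jet}
Let $f\in H_{d,n}$ be an invariant centered Gaussian polynomial with parameter $\delta>0$,
scaled so that $\E f(x)^2=1/\delta$ on $S^n$. For every $x\in S^n$:
\begin{itemize}
\item[(i)] $Df(x)$ is a standard Gaussian vector, independent of $(f(x),D^2f(x))$;
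\item[(ii)] conditioned on $f(x)=0$, the form $D^2f(x)$ is centered Gaussian with
curvature $1-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $f(x)=\langle\xi,\Phi(x)\rangle$ with $\xi$ standard Gaussian in some $\R^N$ and
$\Phi\colon S^n\to\R^N$ smooth. Covariances of derivatives of $f$ are then inner products
of derivatives of $\Phi$. In particular $\|\Phi\|^2=1/\delta$. By invariance,
$\|D\Phi(x)u\|^2=\E\,(Df(x)u)^2$ has the same value for all unit tangent vectors $u$, and
this value is $\delta\,\E f(x)^2=1$ by the definition of $\delta$. So $\Phi$ is an
isometric immersion as in \S\ref{se:gauss}, and $Df(x)$ is standard Gaussian. The image of
$D\Phi(x)$ is orthogonal to $\Phi(x)$ and to the values of $D^2\Phi(x)$, which proves (i).

Conditioning on $f(x)=0$ replaces $\xi$ by its projection to $\Phi(x)^\perp$. It therefore
replaces $D^2f(x)$ by $\langle\xi,B\rangle$, and (ii) is the Gauss
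equation~\eqref{eq:gauss}.
\end{proof}

\section{Random real projective varieties}\label{se:varieties}

From now on $\mZ(f)$ is the zero set in $S^n$. By definition, this does not change the
curvature polynomial.

\subsection{The Rice formula}

Put $\NJ f(x):=\sqrt{\det Df(x)Df(x)^T}$. The following form of the Rice formula is
standard; compare \cite[Appendix~C]{letendre}. A proof is given in the appendix.

\begin{proposition}\label{pr:rice}
Let $f\in H_{d_1,n}\times\cdots\times H_{d_s,n}$ be centered Gaussian, and suppose that
$f(x)\in\R^s$ has a density $p_x$ for every $x\in S^n$. Then $0$ is almost surely a regular
value of $f\colon S^n\to\R^s$, and for every Borel function $h\ge0$,
\[
 \E\int_{\mZ(f)}h(f,x)\,dx
 =\int_{S^n}p_x(0)\;\E\bigl(h(f,x)\,\NJ f(x)\bigm|f(x)=0\bigr)\,dx .
\]
The same holds for real valued $h$ if the right-hand side is finite for $|h|$.
\end{proposition}

\subsection{Proof of the main theorem}

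If some $\delta_\sigma$ is $0$, then $f_\sigma$ is almost surely a nonzero constant on $S^n$,
and both sides in Theorem~\ref{th:main} vanish. Otherwise we scale the equations so that
$\E f_\sigma(x)^2=1/\delta_\sigma$. Then $p_x(0)=(2\pi)^{-s/2}\Delta$, where
$\Delta:=(\delta_1\cdots\delta_s)^{1/2}$. Put $m=n-s$, fix $e=2j\le m$, and let
\[
 q(y):=\sum_{\sigma=1}^s(1-\delta_\sigma)\,y_\sigma^2\qquad(y\in\R^s).
\]

\paragraph{Step 1: separation of variables.}
Condition on $f(x)=0$. By Lemma~\ref{le:jet} and the independence of the $f_\sigma$, the
$s\times n$ matrix $A=Df(x)$ has independent standard Gaussian entries, and the form
$H_\theta=D^2f_\theta(x)$ is independent of $A$ and has curvature $q(\theta)$. By invariance,
all points $x$ contribute equally. So Lemma~\ref{le:normal} and
Proposition~\ref{pr:rice} give
\begin{equation}\label{eq:rice}
 \E\,K_{s+e}(\mZ(f))=\frac{\Oh_n\,\Delta}{(2\pi)^{s/2}}\int_{S^{s-1}}
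 \E\left(\frac{\det AA^T}{\|A^T\theta\|^{s+e}}\;\tr_e\bigl(H_\theta|_{\ker A}\bigr)\right)d\theta .
\end{equation}
For fixed $A$ of rank $s$, Lemma~\ref{le:wick} evaluates the mean of the last factor, and
the result does not depend on $A$. Since $gA$ is distributed like $A$ for $g\in O(s)$, the
mean of the fraction does not depend on $\theta$. We may thus replace $A^T\theta$ by the
first row $A_1$ of $A$, and obtain
\begin{equation}\label{eq:split}
 \E\,K_{s+e}(\mZ(f))=\Oh_n\,\Delta\,\frac{m!}{(m-e)!}\cdot
 \E\left(\frac{\det AA^T}{\|A_1\|^{s+e}}\right)\cdot
 \frac1{(2\pi)^{s/2}}\int_{S^{s-1}}\frac{q(\theta)^j}{2^j\,j!}\,d\theta .
\end{equation}
The middle factor is finite by \eqref{eq:gram} below, and $|\tr_e(H_\theta|_{\ker A})|$ is at
most a constant times $\|H_\theta\|^e$. Hence the integral in \eqref{eq:rice} converges
absolutely, which justifies the use of Proposition~\ref{pr:rice} and of Fubini's theorem.

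\paragraph{Step 2: polar coordinates.}
Let $c_k:=\int_0^\infty r^k\exp(-r^2/2)\,dr$. Integration by parts gives $c_{k+2}=(k+1)c_k$,
so that
\begin{equation}\label{eq:const}
 c_k\,c_{k+1}/k!\quad\text{does not depend on }k\ge0 .
\end{equation}
If $W$ is standard Gaussian in $\R^k$, and $\varphi$ is continuous away from $0$ and positively
homogeneous of degree $a>-k$, then in polar coordinates
\begin{equation}\label{eq:polar}
 \E\,\varphi(W)=\frac{c_{k+a-1}}{(2\pi)^{k/2}}\int_{S^{k-1}}\varphi(\theta)\,d\theta .
\end{equation}
In particular, $\Oh_{k-1}=(2\pi)^{k/2}/c_{k-1}$ and $\E\|W\|^a=c_{k+a-1}/c_{k-1}$. Since
$(m-e+1)+(s+e)=n+1$, the first of these formulas gives
\begin{equation}\label{eq:spheres}
 \frac{\Oh_n}{\Oh_{m-e}\,\Oh_{s+e-1}}=\frac{c_{m-e}\,c_{s+e-1}}{c_n}.
\end{equation}
Next, $\det AA^T=\|A_1\|^2\,r_2^2\cdots r_s^2$, where $r_\sigma$ is the distance of the
$\sigma$-th row from the span of the preceding rows. Given those rows, $r_\sigma^2$ has mean
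$n-\sigma+1$. As $2-s-e>-n$, we get
\begin{equation}\label{eq:gram}
 \E\left(\frac{\det AA^T}{\|A_1\|^{s+e}}\right)
 =\frac{(n-1)!}{m!}\;\E\|A_1\|^{2-s-e}
 =\frac{(n-1)!}{m!}\cdot\frac{c_{m-e+1}}{c_{n-1}} .
\end{equation}
Finally, let $W$ be standard Gaussian in $\R^s$. By \eqref{eq:polar}, the last factor of
\eqref{eq:split} equals $\E\,q(W)^j/(2^j\,j!\,c_{s+e-1})$.

\paragraph{Step 3: summation.}
Divide \eqref{eq:split} by $\Oh_{m-e}\Oh_{s+e-1}$ and insert these three evaluations. By
\eqref{eq:const} the constants cancel:
\[
 \E\,\mu_{2j}(\mZ(f))
 =\Delta\cdot\frac{c_{m-e}\,c_{m-e+1}}{(m-e)!}\cdot\frac{(n-1)!}{c_{n-1}\,c_n}\cdot
 \frac{\E\,q(W)^j}{2^j\,j!}
 =\Delta\,\frac{\E\,q(W)^j}{2^j\,j!}.
\]
This is the coefficient of $T^{2j}$ in the function
\[
 \Delta\;\E\exp\bigl(\tfrac12T^2q(W)\bigr)
 =\prod_{\sigma=1}^s\delta_\sigma^{1/2}\;\E\exp\bigl(\tfrac12(1-\delta_\sigma)T^2W_\sigma^2\bigr)
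 =\prod_{\sigma=1}^s\frac{\delta_\sigma^{1/2}}{(1-(1-\delta_\sigma)T^2)^{1/2}},
\]
where the expectations converge for small $|T|$. The formula for equal parameters is the
binomial series of $\delta^{s/2}(1-(1-\delta)T^2)^{-s/2}$.
Theorem~\ref{th:main} is proved. \hfill$\Box$

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{pr:rice}]
Let $V$ be the support of the distribution of $f$. It is a vector space on which $f$ has a
density, and by assumption each evaluation $V\to\R^s$, $g\mapsto g(x)$, is onto. Hence
$\{(g,x)\in V\times S^n\mid g(x)=0\}$ is a manifold. The regular values of its projection to
$V$ are the systems $g$ having $0$ as a regular value, so the first claim follows from
Sard's theorem.

Let $U\subset V\times S^n$ be the open set where $\NJ g(x)>0$, and suppose first that $h$ is
continuous with compact support in $U$. For $y\in\R^s$ put
\[
 F(y):=\E\int_{f^{-1}(y)}h(f,x)\,dx,\qquad
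 G(y):=\int_{S^n}p_x(y)\,\E\bigl(h(f,x)\,\NJ f(x)\bigm|f(x)=y\bigr)\,dx .
\]
For every continuous $\varphi$ with compact support in $\R^s$, the coarea formula and
Fubini's theorem give
\[
 \int_{\R^s}\varphi F=\E\int_{S^n}\varphi(f(x))\,h(f,x)\,\NJ f(x)\,dx=\int_{\R^s}\varphi\,G .
\]
The map $(g,x)\mapsto(g,g(x))$ is a submersion on $U$. The integral of $h$ over its fibres is
therefore a continuous function of $(g,y)$ with compact support, and $F$ is continuous.
The function $G$ is continuous because $h\cdot\NJ$ is bounded and continuous, and the
conditional distribution of $f$ depends on $y$ only through a translation linear in $y$.
Thus $F(0)=G(0)$.

The two sides of the asserted formula are integrals of $h$ against Borel measures
concentrated on $U$. We have shown that these integrals are finite and equal for continuous
$h$ with compact support in $U$. So the measures coincide.
\end{proof}

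\end{document}
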